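\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\met}{\mathsf{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\One}{\mathbf{1}}
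\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\sfp}{\mathsf{p}}

\begin{document}

\title[Heat kernel on 1-forms under lower Ricci bounds]{Heat kernel on 1-forms under lower Ricci bounds. A short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Braun's theorem that the heat flow $(\mathsf{H}_t)_{t\geq 0}$ on $1$-forms over an arbitrary $\mathrm{RCD}(K,\infty)$ space has a unique heat kernel, which represents it on $L^p$ for every $p\in[1,\infty]$. The kernel comes from Gigli's quadratic Bakry--\'Emery estimate by one application of the Riesz representation theorem for Hilbert spaces. The proof needs no semigroup domination, no Gaussian bounds and no Dunford--Pettis theorem.

As a complement, we recover Hess--Schrader--Uhlenbrock's inequality from the symmetry of the kernel.
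\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}\label{Ch:Intro}

Let $(M,\met,\meas)$ be an $\RCD(K,\infty)$ space, $K\in\R$. Besides the heat flow $(\sfP_t)_{t\geq 0}$ on functions, it carries a heat flow $(\sfH_t)_{t\geq 0}$ on the cotangent module $L^2(T^*M)$. The latter was introduced by Gigli \cite{gigli2018}, together with the estimate
\begin{align}\label{Eq:Gigli intro}
|\sfH_t\omega|^2\leq \rme^{-2Kt}\,\sfP_t\big(|\omega|^2\big)\quad\meas\text{-a.e.}
\end{align}
The operator $\sfP_t$, $t>0$, has a kernel $\sfp_t$ \cite{agmr2015,ags2014}. On Riemannian manifolds, so does $\sfH_t$, see e.g.~\cite{gueneysu2017,patodi1971}. The main result of Braun's work \cite{braun2022} extends this to all $\RCD(K,\infty)$ spaces, which need not be locally compact or finite-dimensional. Our purpose is to give a simpler proof of that result.

\subsubsection*{Heat kernel} In \cite{braun2022}, a kernel is a rule which assigns a function on $M^2$ to each pair of $1$-forms in an $L^0$-bilinear way, see Definition~\ref{Def:Bilinear}. On a manifold, this function is $(x,y)\mapsto\langle\eta(x),\sfh_t(x,y)\,\omega(y)\rangle$.

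\begin{introtheorem}[see Theorem~\ref{Th:Kernel}]\label{Th:A}
For every $t>0$, there is exactly one $L^0$-bilinear map $\sfh_t\colon L^0(T^*M)^2\to L^0(M^2)$ with the following property. Whenever $p,q\in[1,\infty]$ are conjugate, $\omega\in L^p(T^*M)$ and $\eta\in L^q(T^*M)$, the function $\sfh_t[\eta,\omega]$ is $\meas^{\otimes 2}$-integrable and
\begin{align*}
\langle\eta,\sfH_t\omega\rangle=\int_M\sfh_t[\eta,\omega](\cdot,y)\dd\meas(y)\quad\meas\text{-a.e.}
\end{align*}
\end{introtheorem}

This is \cite[Thm.~6.5]{braun2022}. The proof given there, the only one we know of, rests on three results.
\begin{itemize}
\item The first is \emph{Hess--Schrader--Uhlenbrock's inequality}
\begin{align}\label{Eq:HSU intro}
|\sfH_t\omega|\leq\rme^{-Kt}\,\sfP_t|\omega|\quad\meas\text{-a.e.},
\end{align}
which improves \eqref{Eq:Gigli intro}. It is derived from Kato's inequality \cite{debin2021}, a vector $1$-Bochner inequality and a form domination theorem \cite{hess1977}.
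\item The second is Tamanini's Gaussian upper bound for $\sfp_t$ \cite{tamanini2019}. With \eqref{Eq:HSU intro}, it makes a weighted version of $\sfH_t$ bounded from $L^1$ to $L^\infty$.
\item The third is a Dunford--Pettis theorem for normed modules \cite[Thm.~6.3]{braun2022}, obtained from the scalar one on countable dense sets by a completion in $L^0(M^2)$. (A version for Hilbert space valued functions is recorded in \cite[Thm.~7.1]{ouhabaz2026}.)
\end{itemize}

We use none of the three. They serve to produce a kernel whose density with respect to $\sfp_t$ is \emph{bounded}. For Theorem~\ref{Th:A}, a \emph{square integrable} density is enough, and this is what \eqref{Eq:Gigli intro} provides. Indeed, given $\eta,\omega\in L^2(T^*M)$, it implies that the functional
\begin{align*}
f(x)\,g(y)\longmapsto\int_M\langle f\,\eta,\sfH_t(g\,\omega)\rangle\dd\meas
\end{align*}
is bounded in $L^2$ of the finite measure $|\omega|^2(y)\,\sfp_t(x,y)\dd\meas^{\otimes 2}(x,y)$. Its Riesz representative yields $\sfh_t[\eta,\omega]$. Bilinearity and symmetry follow from uniqueness, and the passage to $L^0$ is algebraic. Exponents $p\geq 2$ are covered by \eqref{Eq:Gigli intro}, and exponents $p<2$ by exchanging $x$ and $y$.

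Thus we only take two facts from $\RCD$ theory: the existence of $\sfp_t$, and \eqref{Eq:Gigli intro}. Both predate \cite{braun2022} and are used there as well.

The argument has classical relatives. Operators dominated by kernel operators are kernel operators \cite{bukhvalov1974,schep1979}, and producing a kernel from a pointwise $L^2$-bound is the idea behind Korotkov's characterization of Carleman operators \cite{korotkov1965}. Here the relevant $L^2$-norm depends on the point $x$, through $\sfp_t(x,\cdot)$. That \eqref{Eq:Gigli intro} and duality bound the operator $\sfH_t$ on every $L^p$ was observed by Carbonaro, Tamanini and Trevisan \cite[Sec.~2]{carbonaro2023}. We apply the same duality to the absolute value of the kernel.

\subsubsection*{Hess--Schrader--Uhlenbrock's inequality} The longer route of \cite{braun2022} also gives a pointwise bound on $\sfh_t$. This bound is not part of Theorem~\ref{Th:A}, but it is not lost in our approach: once the kernel exists, \eqref{Eq:HSU intro} can be deduced from it.

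\begin{introtheorem}[see Theorem~\ref{Th:HSU} and Corollary~\ref{Cor:Pointwise}]\label{Th:B}
Let $t>0$. Then \eqref{Eq:HSU intro} holds on $L^2(T^*M)$, and all $\eta,\omega\in L^0(T^*M)$ satisfy
\begin{align*}
|\sfh_t[\eta,\omega]|(x,y)\leq\rme^{-Kt}\,|\eta|(x)\,|\omega|(y)\,\sfp_t(x,y)\quad\text{for }\meas^{\otimes 2}\text{-a.e. }(x,y)\in M^2.
\end{align*}
\end{introtheorem}

These statements are \cite[Thm.~3.15, Thm.~6.7]{braun2022}. The smooth case of \eqref{Eq:HSU intro} goes back to \cite{hess1977,hess1980}, and extensions to tamed Dirichlet spaces are due to Braun \cite{braun2021} and Kuwae \cite{kuwae2023}. Closest to our proof is the criterion of Shigekawa \cite{shigekawa1997}, who obtains domination from an infinitesimal form of \eqref{Eq:Gigli intro} and a derivation property of the square field operator on vector-valued functions. We need the chain rule only for scalar functions. The final step, which tracks the excess of $|\sfH_t\omega|$ over a barrier, follows the usual method for invariance of convex sets, cf.~\cite{ouhabaz1999}.

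\subsubsection*{Organization} Section~\ref{Ch:Prelim} states the facts we rely on. Section~\ref{Ch:Kernel} contains the entire proof of Theorem~\ref{Th:A}. Section~\ref{Ch:HSU}, on which that proof does not depend, treats Theorem~\ref{Th:B}.

\section{Heat flows under synthetic Ricci bounds}\label{Ch:Prelim}

\subsubsection*{Notation} Throughout, $(M,\met,\meas)$ is an $\RCD(K,\infty)$ space, $K\in\R$. In particular, $M$ is Polish and $\meas$ is $\sigma$-finite. Sets and functions are taken to be Borel. The spaces $L^p(M)$ and $L^p(M^2)$ refer to $\meas$ and $\meas^{\otimes 2}$, and $p=0$ means that no integrability is required. We write $(f\otimes g)(x,y):=f(x)\,g(y)$.

A \emph{step function} on $M^2$ is a finite linear combination of indicator functions of rectangles $A\times B$. We use two standard consequences of the monotone class theorem. Step functions are dense in $L^2(\mu)$ for every finite measure $\mu$ on $M^2$. Moreover, an element of $L^1(M^2)$ with nonnegative integral over every rectangle is nonnegative; in particular, these integrals determine it.

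\subsubsection*{Differential forms} The space $L^0(T^*M)$ of measurable $1$-forms \cite[Ch.~1, Ch.~2]{gigli2018} is a module over $L^0(M)$. It has a pointwise scalar product $\langle\cdot,\cdot\rangle$ with values in $L^0(M)$, whose pointwise norm is $|\cdot|$. For $p\in[1,\infty]$, the forms with $|\omega|\in L^p(M)$ constitute the Banach space $L^p(T^*M)$. Integration of the scalar product identifies the dual of $L^1(T^*M)$ with $L^\infty(T^*M)$.

The following notion is that of \cite[Def.~6.1]{braun2022}.

\begin{definition}\label{Def:Bilinear}
A map $\sfk\colon L^0(T^*M)^2\to L^0(M^2)$ is \emph{$L^0$-bilinear} if it is additive in each argument and, for all $\eta,\omega\in L^0(T^*M)$ and $f,g\in L^0(M)$,
\begin{align}\label{Eq:Homogeneity}
\sfk[f\,\eta,g\,\omega]=(f\otimes g)\,\sfk[\eta,\omega].
\end{align}
\end{definition}

\subsubsection*{The two heat flows} Let $\sfP_t:=\rme^{t\Delta}$ be the heat flow on functions. Its transition densities are provided by \cite[Sec.~6.1]{ags2014} and, for $\sigma$-finite $\meas$, by \cite[Sec.~7.1]{agmr2015}.

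\begin{proposition}\label{Pr:Scalar}
For every $t>0$, there is a symmetric Borel function $\sfp_t\colon M^2\to[0,\infty)$ such that for every $p\in[1,\infty]$ and $f\in L^p(M)$,
\begin{align*}
\int_M\sfp_t(\cdot,y)\dd\meas(y)=1\quad\text{and}\quad\sfP_tf=\int_M\sfp_t(\cdot,y)\,f(y)\dd\meas(y)\quad\meas\text{-a.e.}
\end{align*}
In particular, $\sfP_t$ is a contraction of $L^p(M)$.
\end{proposition}

Let $\smash{\vec{\Delta}}$ be the Hodge Laplacian of \cite{gigli2018}, a nonnegative self-adjoint operator on $L^2(T^*M)$, and set $\smash{\sfH_t:=\rme^{-t\vec{\Delta}}}$. To remove $K$ from all formulas, we work with the semigroup of bounded self-adjoint operators
\begin{align*}
\sfS_t:=\rme^{Kt}\,\sfH_t.
\end{align*}
The next estimate is \cite[Prop.~3.6.10]{gigli2018}. It results from Bochner's inequality by the usual Bakry--\'Emery interpolation.

\begin{proposition}\label{Pr:Gigli}
For every $t\geq 0$ and $\omega\in L^2(T^*M)$,
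\begin{align}\label{Eq:Gigli}
|\sfS_t\omega|^2\leq\sfP_t\big(|\omega|^2\big)\quad\meas\text{-a.e.}
\end{align}
\end{proposition}

As in \cite[Sec.~4.1]{braun2022}, $\sfH_t$ acts on $L^p(T^*M)$, $p<\infty$, by continuous extension from $L^2(T^*M)\cap L^p(T^*M)$, and on $L^\infty(T^*M)$ as the adjoint of its action on $L^1(T^*M)$. We do not assume that these extensions exist. This is shown along with Theorem~\ref{Th:Kernel}.

\section{Heat kernel}\label{Ch:Kernel}

We fix $t>0$ and construct a kernel $\sfk_t$ for $\sfS_t$.

\subsection{Riesz representation for square integrable forms}

\begin{lemma}\label{Le:Riesz}
Let $\eta,\omega\in L^2(T^*M)$. There is a unique $\sfk_t[\eta,\omega]\in L^1(M^2)$ such that for all $f,g\in L^\infty(M)$,
\begin{align}\label{Eq:Defining}
\int_{M^2}(f\otimes g)\,\sfk_t[\eta,\omega]\dd\meas^{\otimes 2}=\int_M\langle f\,\eta,\sfS_t(g\,\omega)\rangle\dd\meas.
\end{align}
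Moreover, for every $F\in L^\infty(M^2)$,
\begin{align}\label{Eq:Bound}
\begin{split}
&\int_{M^2}F\,\sfk_t[\eta,\omega]\dd\meas^{\otimes 2}\\
&\qquad\qquad\leq\int_M|\eta|(x)\,\Big[\int_MF^2(x,y)\,|\omega|^2(y)\,\sfp_t(x,y)\dd\meas(y)\Big]^{1/2}\dd\meas(x).
\end{split}
\end{align}
\end{lemma}

\begin{proof}
The measure $\mu:=(1\otimes|\omega|^2)\,\sfp_t\,\meas^{\otimes 2}$ has finite mass $\Vert\omega\Vert_{L^2}^2$. Denote the right-hand side of \eqref{Eq:Bound} by $N(F)$. By Cauchy--Schwarz's inequality, $N(F)\leq\Vert\eta\Vert_{L^2}\,\Vert F\Vert_{L^2(\mu)}$, so $N$ is a continuous seminorm on $L^2(\mu)$.

Write a given step function as $F=\sum_i\One_{A_i}\otimes g_i$, where $(A_i)_i$ is a finite partition of $M$ and the $g_i$ are simple functions. Set
\begin{align*}
\Lambda(F):=\sum_i\int_{A_i}\langle\eta,\sfS_t(g_i\,\omega)\rangle\dd\meas.
\end{align*}
We have $g_i=F(x,\cdot)$ for $x\in A_i$, and refining the partition does not change the sum. Hence $\Lambda$ is well-defined and linear. By \eqref{Eq:Gigli},
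\begin{align*}
|\Lambda(F)|\leq\sum_i\int_{A_i}|\eta|\,\big[\sfP_t\big(g_i^2\,|\omega|^2\big)\big]^{1/2}\dd\meas=N(F).
\end{align*}
Thus $\Lambda$ extends to a continuous linear functional on $L^2(\mu)$ with $|\Lambda|\leq N$. Let $r\in L^2(\mu)\subset L^1(\mu)$ be its Riesz representative, and put
\begin{align*}
\sfk_t[\eta,\omega]:=r\,(1\otimes|\omega|^2)\,\sfp_t\in L^1(M^2).
\end{align*}
Then \eqref{Eq:Bound} is the inequality $\Lambda\leq N$. The identity \eqref{Eq:Defining} holds for simple $f$ and $g$ by the definition of $\Lambda$, and for bounded ones by uniform approximation. It prescribes the integrals over rectangles, whence uniqueness.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}[Heat kernel]\label{Th:Kernel}
There is a unique $L^0$-bilinear map $\sfh_t$ such that for all $p,q\in[1,\infty]$ with $1/p+1/q=1$, all $\omega\in L^p(T^*M)$ and all $\eta\in L^q(T^*M)$, the function $\sfh_t[\eta,\omega]$ lies in $L^1(M^2)$ and
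\begin{align}\label{Eq:Representation}
\langle\eta,\sfH_t\omega\rangle=\int_M\sfh_t[\eta,\omega](\cdot,y)\dd\meas(y)\quad\meas\text{-a.e.}
\end{align}
\end{theorem}

\begin{proof}
\textsc{Step 1.} \textit{Extension to $L^0$.} By the uniqueness in Lemma~\ref{Le:Riesz}, on $L^2(T^*M)^2$ the map $\sfk_t$ is additive in each argument and obeys \eqref{Eq:Homogeneity} for bounded $f$ and $g$. Since $\sfS_t$ is self-adjoint, uniqueness also gives
\begin{align}\label{Eq:Symmetry}
\sfk_t[\eta,\omega](x,y)=\sfk_t[\omega,\eta](y,x)\quad\text{for }\meas^{\otimes 2}\text{-a.e. }(x,y)\in M^2.
\end{align}

Given $\eta,\omega\in L^0(T^*M)$, call $a\colon M\to(0,1]$ a \emph{weight} if $a\,\eta$ and $a\,\omega$ are square integrable. An example is $a_0/(1+|\eta|+|\omega|)$, where $a_0\in L^2(M)$ takes values in $(0,1]$. Define
\begin{align*}
\sfk_t[\eta,\omega]:=\frac{\sfk_t[a\,\eta,a\,\omega]}{a\otimes a}.
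\end{align*}
Two weights $a$ and $a'$ both give the same result as $a\,a'$. So the definition is independent of $a$ and extends the previous one. Finitely many forms have a common weight, hence additivity and \eqref{Eq:Symmetry} persist. For $f,g\in L^0(M)$ and $b:=1/(1+|f|+|g|)$, the functions $bf$ and $bg$ are bounded, and therefore
\begin{align*}
\sfk_t[f\,\eta,g\,\omega]=\frac{\sfk_t[(bf)\,a\,\eta,(bg)\,a\,\omega]}{(ab)\otimes(ab)}=(f\otimes g)\,\sfk_t[\eta,\omega].
\end{align*}
Thus $\sfk_t$ is $L^0$-bilinear. We set $\sfh_t:=\rme^{-Kt}\,\sfk_t$.

\textsc{Step 2.} \textit{Integrability.} Let $\omega\in L^p(T^*M)$ and $\eta\in L^q(T^*M)$. We claim that
\begin{align}\label{Eq:L1}
\Vert\sfk_t[\eta,\omega]\Vert_{L^1}\leq\Vert\eta\Vert_{L^q}\,\Vert\omega\Vert_{L^p}.
\end{align}
By \eqref{Eq:Symmetry}, we may assume $p\geq 2$. Choose a weight $a$. The sets $E_n:=\{a\geq 1/n\}$ increase to $M$, and $\eta_n:=\One_{E_n}\eta$ and $\omega_n:=\One_{E_n}\omega$ are square integrable. Apply \eqref{Eq:Bound} to these forms, with $F$ the sign of $\sfk_t[\eta,\omega]$. As $\sfP_t$ is a contraction of $L^{p/2}(M)$, H\"older's inequality gives
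\begin{align*}
\int_{E_n\times E_n}|\sfk_t[\eta,\omega]|\dd\meas^{\otimes 2}\leq\int_M|\eta|\,\big[\sfP_t\big(|\omega|^2\big)\big]^{1/2}\dd\meas\leq\Vert\eta\Vert_{L^q}\,\Vert\omega\Vert_{L^p}.
\end{align*}
Letting $n\to\infty$ proves \eqref{Eq:L1}.

\textsc{Step 3.} \textit{Representation formula.} Let $p\in[1,\infty]$ be arbitrary again. If $\omega\in L^p(T^*M)$ and $\eta\in L^q(T^*M)$ are also square integrable, \eqref{Eq:Defining} says that
\begin{align}\label{Eq:Integrated}
\int_M\langle\eta,\sfS_t\omega\rangle\dd\meas=\int_{M^2}\sfk_t[\eta,\omega]\dd\meas^{\otimes 2}.
\end{align}
Taking the supremum over such $\eta$ with $\Vert\eta\Vert_{L^q}\leq 1$ and using \eqref{Eq:L1}, we get $\Vert\sfS_t\omega\Vert_{L^p}\leq\Vert\omega\Vert_{L^p}$. Hence the extensions described at the end of Section~\ref{Ch:Prelim} exist.

Next we remove square integrability from \eqref{Eq:Integrated}. If $p<\infty$, apply it to $\eta_n$ and $\omega_n$, defined as in Step 2. Since $\sfS_t\omega_n\to\sfS_t\omega$ in $L^p(T^*M)$ and $\sfk_t[\eta,\omega]\in L^1(M^2)$, both sides pass to the limit by H\"older's inequality and dominated convergence. The case $p=\infty$ follows from the case $p=1$ by \eqref{Eq:Symmetry} and the definition of the adjoint.

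Finally, replace $\eta$ by $\One_A\,\eta$ in \eqref{Eq:Integrated}. As $A\subset M$ is arbitrary, \eqref{Eq:Homogeneity} and Fubini's theorem yield \eqref{Eq:Representation}.

\textsc{Step 4.} \textit{Uniqueness.} Let $\smash{\tilde{\sfh}_t}$ be another such map. By \eqref{Eq:Homogeneity} and \eqref{Eq:Representation}, $\smash{\rme^{Kt}\,\tilde{\sfh}_t[\eta,\omega]}$ satisfies \eqref{Eq:Defining} for all $\eta,\omega\in L^2(T^*M)$. Hence $\smash{\tilde{\sfh}_t=\sfh_t}$ on $L^2(T^*M)^2$. Multiplying by a weight and using \eqref{Eq:Homogeneity} gives equality on $L^0(T^*M)^2$.
\end{proof}

\begin{remark}
The proof involves a single time $t$ and uses neither the distance $\met$ nor separability of the module. It applies to any bounded self-adjoint operator on a Hilbert module over a $\sigma$-finite measure space which obeys \eqref{Eq:Gigli} with respect to a symmetric Markov density.
\end{remark}

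\section{Pointwise estimates for the heat flow and its kernel}\label{Ch:HSU}

We now prove Theorem~\ref{Th:B}. For $\tau>0$ and a function $f$ on $M$, write
\begin{align*}
\pi_\tau:=\sfp_\tau\,\meas^{\otimes 2},\qquad\sfD f(x,y):=f(x)-f(y).
\end{align*}

\subsection{Domination up to an error}

Symmetry of the kernel turns \eqref{Eq:Bound} into an estimate which is linear up to a third order term.

\begin{lemma}\label{Le:Error}
Let $\theta\in L^2(T^*M)$, $u\in L^\infty(M)$ and $v\in L^1(M)\cap L^\infty(M)$ satisfy $|\theta|\leq 1$, $u\geq\varepsilon>0$ and $v\geq 0$. Then for every $\tau>0$,
\begin{align*}
\int_M\langle v\,\theta,\sfS_\tau(u\,\theta)\rangle\dd\meas\leq\int_Mv\,\sfP_\tau u\dd\meas+\frac{1}{2\varepsilon}\int_{M^2}(\sfD u)^2\,|\sfD v|\dd\pi_\tau.
\end{align*}
\end{lemma}

\begin{proof}
Set $w:=u\,v$ and $F:=w\otimes 1-\sfD u\,(\sfD v)^+$. Since $(\sfD v)^+\leq v\otimes 1$, the function $|F|$ is at most a constant multiple of $v\otimes 1$, hence bounded and $\pi_\tau$-integrable. Moreover,
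\begin{align*}
F(x,y)+F(y,x)=w(x)+w(y)-(\sfD u\,\sfD v)(x,y)=v(x)\,u(y)+v(y)\,u(x).
\end{align*}
Both $\sfk_\tau[\theta,\theta]$ and $\sfp_\tau$ are symmetric, so we may replace $v\otimes u$ by $F$ when integrating against either. Thus $\int v\,\sfP_\tau u\dd\meas=\int F\dd\pi_\tau$ and, by Lemma~\ref{Le:Riesz},
\begin{align*}
\int_M\langle v\,\theta,\sfS_\tau(u\,\theta)\rangle\dd\meas\leq\int_M\Big[\int_M(F^2\,\sfp_\tau)(x,y)\dd\meas(y)\Big]^{1/2}\dd\meas(x).
\end{align*}
If $v(x)>0$, we use $\sqrt{z}\leq(w(x)^2+z)/(2w(x))$ and the fact that $\sfp_\tau(x,\cdot)$ is a probability density. With all integrals taken in $y$,
\begin{align*}
\Big[\int_MF^2\,\sfp_\tau\dd\meas\Big]^{1/2}&\leq\int_M\Big[F+\frac{(F-w(x))^2}{2w(x)}\Big]\,\sfp_\tau\dd\meas\\
&\leq\int_M\Big[F+\frac{(\sfD u)^2\,|\sfD v|}{2\varepsilon}\Big]\,\sfp_\tau\dd\meas,
\end{align*}
because $(\sfD v)^+\leq v(x)\leq w(x)/\varepsilon$. If $v(x)=0$, then $F(x,\cdot)=0$ and the inequality between the outer terms is trivial. Integration in $x$ finishes the proof.
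\end{proof}

By the chain rule, the error is negligible for small $\tau$. Recall from \cite[Lem.~3.2]{savare2014} and \cite[Sec.~3.1]{gigli2018} that
\begin{align*}
\Test(M):=\big\{f\in\Dom(\Delta)\cap L^\infty(M):|\rmd f|\in L^\infty(M),\ \Delta f\in W^{1,2}(M)\big\}
\end{align*}
is an algebra, and that it contains $\sfP_tg$ for all $g\in L^2(M)\cap L^\infty(M)$ and $t>0$.

\begin{lemma}\label{Le:Locality}
If $f\in\Test(M)$ and $v\in L^2(M)$, then as $\tau\downarrow 0$,
\begin{align*}
\int_{M^2}(\sfD f)^2\,|\sfD v|\dd\pi_\tau=o(\tau).
\end{align*}
\end{lemma}

\begin{proof}
For $g_1,g_2\in L^2(M)$, Proposition~\ref{Pr:Scalar} gives
\begin{align}\label{Eq:Energy}
\int_{M^2}\sfD g_1\,\sfD g_2\dd\pi_\tau=2\int_Mg_1\,(g_2-\sfP_\tau g_2)\dd\meas.
\end{align}
In particular, $\int(\sfD v)^2\dd\pi_\tau\to 0$. If $g_1,g_2\in\Dom(\Delta)$, the right-hand side of \eqref{Eq:Energy} equals $2\tau\int\langle\rmd g_1,\rmd g_2\rangle\dd\meas+O(\tau^2)$. This follows from the spectral theorem and the bound $|1-\rme^{-z}-z|\leq z^2/2$ for $z\geq 0$. We apply this to $f,f^2,f^3\in\Dom(\Delta)$ in the algebraic identity
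\begin{align*}
(\sfD f)^4=4\,\sfD(f^3)\,\sfD f-3\,\big(\sfD(f^2)\big)^2.
\end{align*}
The terms of order $\tau$ cancel, since $4\,\langle\rmd(f^3),\rmd f\rangle=12\,f^2\,|\rmd f|^2=3\,|\rmd(f^2)|^2$. Therefore $\int(\sfD f)^4\dd\pi_\tau=O(\tau^2)$, and Cauchy--Schwarz's inequality gives the claim.
\end{proof}

\subsection{Hess--Schrader--Uhlenbrock's inequality}

\begin{theorem}\label{Th:HSU}
If $\omega\in L^2(T^*M)$ and $t\geq 0$, then $|\sfH_t\omega|\leq\rme^{-Kt}\,\sfP_t|\omega|$ $\meas$-a.e.
\end{theorem}

\begin{proof}
By density, we may assume that $|\omega|$ is bounded. Given $\varepsilon>0$, set
\begin{align*}
\omega_s:=\sfS_s\omega,\qquad u_s:=\varepsilon+\sfP_s|\omega|,\qquad v_s:=(|\omega_s|-u_s)^+,\qquad\Phi(s):=\Vert v_s\Vert_{L^2}^2.
\end{align*}
The function $v_s$ is bounded by \eqref{Eq:Gigli}, and it vanishes outside the set $\{|\omega_s|>\varepsilon\}$ of finite measure. By strong continuity of the two flows, $\Phi$ is continuous on $[0,\infty)$, and $\Phi(0)=0$. It suffices to show that $\Phi$ is nonincreasing, for then $|\omega_s|\leq u_s$ for all $s$, and we can let $\varepsilon\downarrow 0$.

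Fix $t>0$. Put $u:=u_t$, $v:=v_t$ and $\theta:=\omega_t/(u+v)$. Since $u+v=\max\{u,|\omega_t|\}\geq\varepsilon$, we have $\theta\in L^2(T^*M)$ and $|\theta|\leq 1$, with equality on $\{v>0\}$. By the spectral theorem, the function
\begin{align*}
G(s):=\int_Mv\,\big[\langle\theta,\omega_s\rangle-u_s\big]\dd\meas
\end{align*}
is differentiable on $(0,\infty)$. It satisfies
\begin{align}\label{Eq:Touching}
G(t)=\Phi(t),\qquad G(s)\leq\int_Mv_t\,v_s\dd\meas\leq\frac{\Phi(t)+\Phi(s)}{2}.
\end{align}
Integrating \eqref{Eq:Gigli} shows that $\sfS_\tau$ is a contraction of $L^2(T^*M)$. Hence Lemma~\ref{Le:Error}, and Lemma~\ref{Le:Locality} with $f:=\sfP_t|\omega|$, imply that as $\tau\downarrow 0$,
\begin{align*}
G(t+\tau)&=\int_M\langle v\,\theta,\sfS_\tau(v\,\theta)\rangle\dd\meas+\int_M\big[\langle v\,\theta,\sfS_\tau(u\,\theta)\rangle-v\,\sfP_\tau u\big]\dd\meas\\
&\leq G(t)+o(\tau).
\end{align*}
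So $G'(t)\leq 0$, and \eqref{Eq:Touching} yields
\begin{align*}
\limsup_{s\uparrow t}\frac{\Phi(t)-\Phi(s)}{t-s}\leq 2\lim_{s\uparrow t}\frac{G(t)-G(s)}{t-s}\leq 0.
\end{align*}
A continuous function whose upper left Dini derivative is nonpositive at every $t>0$ is nonincreasing.
\end{proof}

\begin{corollary}\label{Cor:Pointwise}
For all $t>0$ and $\eta,\omega\in L^0(T^*M)$,
\begin{align*}
|\sfh_t[\eta,\omega]|\leq\rme^{-Kt}\,(|\eta|\otimes|\omega|)\,\sfp_t\quad\meas^{\otimes 2}\text{-a.e.}
\end{align*}
\end{corollary}

\begin{proof}
After multiplication by a weight, we may assume $\eta,\omega\in L^2(T^*M)$. By \eqref{Eq:Defining} and Theorem~\ref{Th:HSU}, the two integrable functions $(|\eta|\otimes|\omega|)\,\sfp_t\pm\sfk_t[\eta,\omega]$ have nonnegative integral over every rectangle. Hence they are nonnegative.
\end{proof}

\begin{remark}
Without self-adjointness, \eqref{Eq:Gigli} is strictly weaker than domination. On $\R$, the semigroup $f\mapsto\rme^{-t}\,(\sfP_tf)(\cdot+2t)$ has density $\rme^{y-x-2t}$ with respect to $\sfp_t(x,y)$. The square of this density has mean one under $\sfp_t(x,\cdot)$, so \eqref{Eq:Gigli} holds. As the density is unbounded, no multiple of $\sfP_t$ dominates the operator at time $t>0$.
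\end{remark}

\end{document}
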